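\documentclass[12pt, a4paper]{article}
\usepackage{amsmath, amssymb, theorem}
\usepackage[margin=28mm]{geometry}
\theoremstyle{break}
\theorembodyfont{\itshape}
\newtheorem{thm}{Theorem}[section]
\newtheorem{dfn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\mybox}{\hspace*{\fill}\rule{2mm}{2mm}\par\medskip}
\newcommand{\sph}{\widehat{\mathbb{C}}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\dist}{dist}
\newcommand{\2}{$(2,\,2,\,2,\,2)$}

\title{A short convergence proof for the Thurston Algorithm
with colliding marked points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
Jung has shown that the Thurston Algorithm for a quadratic formal mating
computes the geometric mating even when removable obstructions force marked
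points to collide, provided that the orbifold is not of type \2. This is an
application of his convergence theorem for bicritical Thurston maps, whose
proof rests on Selinger's work on augmented Teichm\"uller space. Here the full
theorem is proved within ordinary Teichm\"uller space. A local estimate gives
convergence on some open set, and the Montel Theorem extends it to every
starting point. The same estimate determines the pinched curves, also for type
\2, so the theory of canonical obstructions is not needed.
\end{abstract}

\section{Introduction} \label{1}
Two postcritically finite quadratic polynomials $P$ and $Q$ act together on a
sphere, one on each hemisphere. This branched cover $g$ is their formal mating.
If the parameters do not lie in conjugate limbs of the Mandelbrot set, then
collapsing all external rays turns $g$ into a rational map $f$, by the work of
Rees, Shishikura, and Tan \cite{tan, shi}. To compute $f$, one would like to
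run the Thurston Algorithm \cite{dh} for $g$. But when two postcritical points
are joined by rays, $g$ is obstructed and the iteration has no limit in
Teichm\"uller space.

Jung \cite{jung} proved that the marked points and the rational maps converge
all the same, unless $f$ is of type \2. In his example of $P(z)=z^2+\mathrm{i}$
and $Q(z)=z^2-1$, both points of the postcritical $2$-cycle of $P$ tend to the
fixed point $2$ of $f(z)=(z^2+2)/(z^2-1)$. The local reason is that
$f'(2)=-4/3$, so close to the limit each pullback multiplies their distance by
about $3/4$. Hubbard--Schleicher \cite{hs} had observed this behavior for
spiders. More recently, Prochorov \cite{pro} has used function theory on an
invariant disk in Teichm\"uller space to treat the collision of a single
additional marked fixed point, also for transcendental maps.

The main result of \cite{jung} is Theorem~3.11 there, which applies to
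bicritical maps of any degree. It is restated as Theorem~\ref{Tmain} below. The
hard part of the original proof is to show that an arbitrary orbit gets close
to the expected limit. This uses the canonical obstruction of Pilgrim
\cite{pil}, its characterization by Selinger \cite{sel2}, and a shadowing
argument for the Weil--Petersson metric on augmented Teichm\"uller space
\cite{sel1}.

We shall avoid that step. The positions of the marked points after $n$
pullbacks are holomorphic functions of the starting point, and they omit
$0,\,1,\,\infty$. So they form a normal family, and it suffices to prove
convergence on one open set. We are free to choose this set where the points
have almost collided already.

Two ideas of the local argument are taken from \cite{jung}: each cluster of
points is described by one representative and the deviations from it, and an
invariant path keeps track of the branch of the pullback. However, an
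inequality for the diameters of clusters replaces the computation of
eigenvalues and the three cases for collisions with critical points. No result
of \cite{jung, pil, sel1, sel2} is used in the proofs.

Classical facts are collected in Section~\ref{2}. The theorem is stated and
proved in Section~\ref{3}, and applied to matings in Section~\ref{4}.

\section{The Thurston Algorithm} \label{2}
All homeomorphisms preserve orientation. We write $\dist$ for the chordal
metric on $\sph$, and also for the uniform distance between maps into $\sph$.

Let $g:\sph\to\sph$ be a \textbf{bicritical Thurston map}: a branched cover of
degree $d\ge2$ with exactly two critical points $z_0$ and $z_\infty$, together
with a finite marked set $Z$ that contains them and satisfies $g(Z)\subset Z$.
Fix a third point $z_1\in Z$. A map is \textbf{normalized} if it sends
$z_0,\,z_1,\,z_\infty$ to $0,\,1,\,\infty$. A \textbf{configuration} is any
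normalized map $x:Z\to\sph$, and the injective ones form the moduli space $\M$.
Teichm\"uller space $\T$ consists of the normalized homeomorphisms $\psi$ up to
isotopy relative to $Z$, and $\pi:\T\to\M$ is given by $\pi([\psi])=\psi|_Z$.

Suppose that a configuration $x$ has distinct values at
$g(z_0),\,g(z_1),\,g(z_\infty)$. Let $m_x$ be the M\"obius map sending
$0,\,1,\,\infty$ to these values, and set
\[ f_x(w)=m_x(w^d) \ . \]
This map depends holomorphically on $x$. For each normalized homeomorphism
$\psi$ there is a unique normalized homeomorphism $\psi'$ with
\begin{equation}\label{eqpb}
 f_x\circ\psi'=\psi\circ g \ , \qquad\mbox{where}\quad x=\psi|_Z \ .
\end{equation}
The \textbf{pullback map} is $\sigma_g([\psi])=[\psi']$. The \textbf{Thurston
Algorithm} produces the sequences $\tau_n=\sigma_g^n(\tau_0)$,
$x_n=\pi(\tau_n)$, and $f_n=f_{x_n}$.

A simple closed curve $\gamma$ in $\sph\setminus Z$ is essential if it has at
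least two marked points on either side. Curves are considered up to homotopy,
and $l(\gamma,[\psi])$ is the length of the hyperbolic geodesic homotopic to
$\psi(\gamma)$ in $\sph\setminus\psi(Z)$.

\begin{prop}[Classical facts]\label{Pfacts}
$1$. $\T$ is a connected complex manifold, $\pi$ is a holomorphic covering, and
a path of normalized homeomorphisms defines a path in $\T$. The Teichm\"uller
metric $d_T$ is locally bi-Lipschitz equivalent to the distance of
configurations. The map $\sigma_g$ is holomorphic and does not increase $d_T$.

$2$. Let $f$ be a postcritically finite rational map, with a finite forward
invariant marked set containing its critical values. Every cycle of $f$ is
repelling or contains a critical point. The point $[\id]$ is fixed by
$\sigma_f$. If the orbifold of $f$ is not of type \2, every orbit of $\sigma_f$
converges to $[\id]$.

$3$. We have
$|\log l(\gamma,\tau)-\log l(\gamma,\tau')|\le2\,d_T(\tau,\tau')$. An annulus
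of modulus $M$ around $\gamma$ gives $l(\gamma,\tau)\le\mathrm{const}/M$. The
lengths of two crossing simple closed geodesics satisfy
$\sinh(l/2)\sinh(l'/2)\ge1$. Forgetting marked points does not increase
lengths. Over a compact subset of $\M$, the lengths of all essential curves
have a positive lower bound.

$4$. The holomorphic maps from a complex manifold to
$\sph\setminus\{0,1,\infty\}$ form a normal family of maps to $\sph$.

$5$. For every $\eta>0$, each homeomorphism of $\sph$ sufficiently close to the
identity is joined to the identity by a path of homeomorphisms $\eta$-close to
the identity.
\end{prop}

\noindent\textbf{References:} For items~1 and~3 see \cite{dh, hub}. Item~2 is
found in \cite{mil} and \cite{dh}, and in \cite{bct} for additional marked
points. Item~4 is the Montel Theorem; in any dimension, equicontinuity follows
from the Schwarz--Pick Lemma on complex lines in a coordinate ball. Item~5
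holds since the homeomorphism group is locally contractible \cite{hd, ek}.
\mybox

\section{Convergence with collisions} \label{3}

\subsection{Essential equivalence and the convergence theorem} \label{31}
A \textbf{collapsing map} is a continuous self-map of $\sph$, which sends
finitely many disjoint closed disks to distinct points, and maps the complement
of these disks homeomorphically onto the complement of these points. It is a
uniform limit of homeomorphisms: the preimage of a small circle around each of
the points is a Jordan curve, and the map can be redefined inside of that curve
by the Schoenflies Theorem.

The following notion is Definition~3.10 of \cite{jung}, with the construction
of the essential map written out.

\begin{dfn}[Essential equivalence, following Jung]\label{Dess}
Let $\Gamma\neq\emptyset$ be a collection of non-homotopic essential curves
bounding disjoint closed disks $D_1,\dots,D_k$. Suppose that for some
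homeomorphism $\phi$ isotopic to the identity relative to $Z$:
\begin{itemize}
\item The components of $(g\circ\phi)^{-1}(D_1\cup\dots\cup D_k)$ are the disks
$D_j$ and additional disks with at most one marked point each.
\item The periodic disks $D_j$ are mapped homeomorphically by $g\circ\phi$.
\end{itemize}
Let $\kappa$ collapse the disks $D_j$. Let $\beta$ collapse the $\kappa$-images
of the additional disks, and be the identity on $\kappa(Z)$ and outside of
small disjoint disk neighborhoods of these images. The \textbf{essential map}
$\tilde g$ is defined by
$\kappa\circ g\circ\phi=\tilde g\circ\beta\circ\kappa$. We call $g$
\textbf{essentially equivalent} to a rational map $f$, if
$h_0\circ\tilde g=f\circ h_1$ for homeomorphisms $h_0,\,h_1$ isotopic relative
to $\kappa(Z)$.
\end{dfn}

The essential map is bicritical of degree $d$, with critical points
$\kappa(z_0)\neq\kappa(z_\infty)$. Take for $z_1$ any other marked point that
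does not share a disk $D_j$ with $z_0$ or $z_\infty$, and conjugate $f$ by a
M\"obius map such that
\[ c=h_0\circ\kappa|_Z \]
is normalized. This configuration sends each marked point to a periodic or
preperiodic point of $f$. It identifies two marked points if and only if they
lie in the same disk $D_j$.

\begin{thm}[Jung]\label{Tmain}
Let $g$ be essentially equivalent to $f$, normalized as above. For every
$\tau_0\in\T$, the Thurston Algorithm of $g$ has the following properties:

$1$. We have $l(\gamma,\tau_n)\to0$ for $\gamma\in\Gamma$, so $\tau_n$ diverges
in $\T$. For all other essential curves, $l(\gamma,\tau_n)$ has a positive
lower bound independent of $\gamma$ and $n$.

$2$. If $f$ is not of type \2, then $x_n\to c$ and $f_n\to f$.

Both statements are uniform for $\tau_0$ in a compact set. So they hold as
$t\to\infty$ for every path with $\tau_{t+1}=\sigma_g(\tau_t)$.
\end{thm}

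The proof of item~2 needs only two properties of $g$, $f$, and $c$:
\begin{description}
\item[(H1)] There is a homotopy $\Psi_t:\sph\to\sph$, $0\le t\le1$, with
$\Psi_0\circ g=f\circ\Psi_1$, such that each $\Psi_t$ is a uniform limit of
homeomorphisms and $\Psi_t|_Z=c$.
\item[(H2)] If $a\in c(Z)$ belongs to a cycle of $f$ through a critical point,
then $c^{-1}(a)$ is a single point.
\end{description}

\begin{prop}[Homotopy from an essential equivalence]\label{Phom}
If $g$ is essentially equivalent to $f$, then \emph{(H1)} and \emph{(H2)} hold,
with $\Psi_0=h_0\circ\kappa$.
\end{prop}

\noindent\textbf{Proof:} Let $\phi_t$ be an isotopy from $\id$ to $\phi$
relative to $Z$, and $h_t$ an isotopy from $h_0$ to $h_1$ relative to
$\kappa(Z)$. Join $\id$ to $\beta$ by the Alexander trick: identify each disk
neighborhood supporting $\beta$ with the unit disk, such that its marked point,
if any, is $0$. Set $\beta_t(w)=t\beta(w/t)$ for $|w|<t$, and $\beta_t=\id$
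elsewhere. These are collapsing maps fixing $\kappa(Z)$, so
\[ \Psi_t=h_t\circ\beta_t\circ\kappa\circ\phi_t^{-1} \]
satisfies (H1). If $a$ is periodic and $c^{-1}(a)$ has several points, the
cycle of $a$ comes from a cycle of disks $D_j$. These contain no critical
point, which gives (H2). \mybox

In Sections~\ref{32}--\ref{34} we assume only that $c$ is a configuration, that
$f$ is a bicritical rational map of degree $d$ with critical points $0$ and
$\infty$, and that (H1) and (H2) hold. Then $f\circ c=c\circ g$ on $Z$. So
$f=f_c$, and $f$ is postcritically finite with the marked set $A=c(Z)$. For
$a\in A$, a configuration $x$, and $\delta>0$, we write
\[ Z_a=c^{-1}(a) \ , \qquad \rho(x)=\dist(x,c) \ , \qquad
 \T_\delta=\{\tau\in\T \mid \rho(\pi(\tau))<\delta\} \ . \]
Note that $g(Z_a)\subset Z_{f(a)}$ and that $\T_\delta$ is open.

\subsection{An initial path} \label{32}
The set $\T_\delta$ has many components in general. The topological hypothesis
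(H1) serves to find one that meets its image under $\sigma_g$.

\begin{prop}[Starting close to the limit]\label{Pstart}
For every $\delta>0$ there is a normalized homeomorphism $\psi$ with
$\dist(\psi,\Psi_0)<\delta$, such that $[\psi]$ and $\sigma_g([\psi])$ are
joined by a path in $\T_\delta$.
\end{prop}

\noindent\textbf{Proof:} A homeomorphism close to $c$ on $Z$ is normalized by
composing it with a M\"obius map close to the identity. So there is a sequence
of normalized homeomorphisms $\psi\to\Psi_0$. We claim that their pullbacks
satisfy $\psi'\to\Psi_1$ uniformly. By (\ref{eqpb}) and (H1), the pointwise
$d$-th powers converge uniformly:
\[ (\psi')^d=m_x^{-1}\circ\psi\circ g \;\longrightarrow\;
 m_c^{-1}\circ\Psi_0\circ g=(\Psi_1)^d \ . \]
Thus the continuous maps $h=\Psi_1\circ(\psi')^{-1}$ satisfy $h(w)^d\to w^d$
uniformly, and $h(1)=1$. On any annulus $1/R\le|w|\le R$, the quotient $h(w)/w$
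gets uniformly close to the set of $d$-th roots of unity. Since the annulus is
connected and contains $1$, the quotient tends to $1$. Outside of a large
annulus, $h(w)$ and $w$ are both close to $0$ or both close to $\infty$. So
$h\to\id$ uniformly, which is the claim.

Now take a fine subdivision $0=t_0<\dots<t_N=1$ and homeomorphisms $\chi_j$
close to $\Psi_{t_j}$. By the claim we may take $\chi_0=\psi$ and
$\chi_N=\psi'$. The distances
$\dist(\chi_{j+1}\circ\chi_j^{-1},\,\id)=\dist(\chi_{j+1},\,\chi_j)$ are as
small as we like. So Proposition~\ref{Pfacts}.5 joins $\chi_j$ to $\chi_{j+1}$
through homeomorphisms close to $\Psi_{t_j}$, hence close to $c$ on $Z$.
Concatenating these paths and normalizing them gives the required path in
$\T_\delta$. \mybox

\subsection{Local estimates} \label{33}
The set $x(Z_a)$ is the \textbf{cluster} of $x$ at $a$. Denote its diameter by
$r_a(x)$, and set $r(x)=\max_a r_a(x)\le2\rho(x)$. An \textbf{$\eps$-chain} is
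a finite or infinite sequence of configurations $x_0,\,x_1,\dots$ with
\[ \rho(x_n)\le\eps \qquad\mbox{and}\qquad
 f_{x_n}\circ x_{n+1}=x_n\circ g \ . \]
So $f_{x_n}$ maps the cluster of $x_{n+1}$ at $a$ into the cluster of $x_n$ at
$f(a)$.

\begin{prop}[Stability of the limit configuration]\label{Ploc}
There are $K_0,\,\alpha>0$ and $0<\theta<1$, such that for sufficiently small
$\eps>0$, every $\eps$-chain satisfies:

$1$. $r(x_n)\le K_0\,\theta^n\rho(x_0)^\alpha$.

$2$. $\rho(x_n)\le K_0\,\rho(x_0)^\alpha$.

$3$. If the chain is infinite and $f$ is not of type \2, then $x_n\to c$.
\end{prop}

\noindent\textbf{Proof:} The letter $K$ denotes various constants, which are
independent of the chain, of $n$, and of the small number $\eps<1/2$.

1. For $a\in A\setminus\{0,\infty\}$, the map $f$ is locally univalent at $a$.
So the quotient
\begin{equation}\label{eqquot}
 \Lambda(x,w,w')=\frac{\dist(w,\,w')}{\dist(f_x(w),\,f_x(w'))}
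\end{equation}
extends to a smooth positive function near $(c,a,a)$. Its value there is
$1/\|f'(a)\|$, where the norm refers to the spherical metric. Therefore
\begin{equation}\label{eqlin}
 r_a(x_{n+1})\le\frac{1+K\eps}{\|f'(a)\|}\;r_{f(a)}(x_n)
 \qquad\mbox{for}\quad a\neq0,\,\infty \ .
\end{equation}
A weaker inequality holds for every $a\in A$:
\begin{equation}\label{eqroot}
 r_a(x_{n+1})\le K\,r_{f(a)}(x_n)^{1/d} \ .
\end{equation}
Indeed, if $y$ is in the cluster of $x_{n+1}$ at $0$, then both $m_{x_n}(y^d)$
and $m_{x_n}(0)$ are in the cluster of $x_n$ at $f(0)$. The maps $m_{x_n}$ are
uniformly bi-Lipschitz, so $|y|^d\le K\,r_{f(0)}(x_n)$. At $\infty$ use $1/y$
instead of $y$.

Suppose that $a$ is periodic. If its cycle contains a critical point, then
$r_a=0$ by (H2). Otherwise the cycle is repelling, so for small $\eps$ the
product of the factors in (\ref{eqlin}) along the cycle is less than $1$. Hence
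there is $0<\theta_0<1$ with $r_a(x_n)\le K\theta_0^n\,r(x_0)$ for all periodic
$a$. For arbitrary $a$ and $N=|A|$, the point $f^N(a)$ is periodic. Applying
(\ref{eqroot}) $\min(n,N)$ times gives item~1, with $\alpha=d^{-N}$ and
$\theta=\theta_0^\alpha$.

2. Choose a representative $s(a)\in Z_a$ for each $a\in A$, with $s(0)=z_0$,
$s(1)=z_1$, and $s(\infty)=z_\infty$. Then $u_n=x_n\circ s$ is a configuration
for the marked set $A$ of $f$, which is $\eps$-close to the inclusion
$\iota:A\to\sph$. We use configurations near $\iota$ as a chart around $[\id]$
in the Teichm\"uller space of $f$. In this chart, $\sigma_f(u)$ is close to
$\iota$ when $u$ is, and (\ref{eqpb}) for $f$ reads
$f_{u\circ c}\circ\sigma_f(u)=u\circ f$.

For $a\neq0,\,\infty$ and $x$ near $c$, the equation $f_x(w)=x(g(s(a)))$ has a
unique solution $w=H_a(x)$ near $a$, and $H_a$ is holomorphic by the Implicit
Function Theorem. Since $c(g(s(a)))=f(a)$, uniqueness gives
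\[ u_{n+1}(a)=H_a(x_n) \qquad\mbox{and}\qquad
 \sigma_f(u_n)(a)=H_a(u_n\circ c) \ . \]
At $a=0$ and $a=\infty$, the two left hand sides agree by the normalization.
Now $\dist(x_n,\,u_n\circ c)\le r(x_n)$, so
$d_T(u_{n+1},\,\sigma_f(u_n))\le K\,r(x_n)$. Since $\sigma_f$ does not increase
$d_T$, these errors at most add up:
\begin{equation}\label{eqsum}
 d_T(u_{n+k},\,\sigma_f^k(u_n))\le K\sum_{j=n}^{n+k-1}r(x_j)
 \le K\,\theta^n\rho(x_0)^\alpha \ .
\end{equation}
Take $n=0$ and use
$d_T(\sigma_f^k(u_0),\iota)\le d_T(u_0,\iota)\le K\rho(x_0)$ to obtain
$d_T(u_k,\iota)\le K\rho(x_0)^\alpha$. Item~2 follows, because
$\rho(x_k)\le r(x_k)+\dist(u_k,\iota)$.

3. For fixed $n$ we have $\sigma_f^k(u_n)\to\iota$ by
Proposition~\ref{Pfacts}.2. So (\ref{eqsum}) gives
$\limsup_k d_T(u_k,\iota)\le K\theta^n$ for every $n$. Thus $u_k\to\iota$, and
$x_k\to c$ by item~1. \mybox

\subsection{Normal families and global convergence} \label{34}
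Fix $\eps$ according to Proposition~\ref{Ploc}, and so small that distinct
points of $A$ have distance greater than $3\eps$. Choose $0<\delta<\eps/2$ with
$K_0\,\delta^\alpha<\eps/2$. Let $U$ be the set of all $\tau$, such that $\tau$
and $\sigma_g(\tau)$ lie in the same component of $\T_\delta$. These components
are open, so $U$ is open. It is not empty by Proposition~\ref{Pstart}.

\begin{prop}[From one open set to all starting points]\label{Pglob}
$1$. For $\tau_0\in U$, join $\tau_0$ to $\tau_1=\sigma_g(\tau_0)$ by a path in
$\T_\delta$, and extend it by $\tau_{t+1}=\sigma_g(\tau_t)$. Then
$\tau_t\in\T_{\eps/2}$ for all $t\ge0$.

$2$. If $f$ is not of type \2, then $\pi\circ\sigma_g^n\to c$ locally uniformly
on $\T$.
\end{prop}

\noindent\textbf{Proof:} 1. Otherwise there is a first time $T$ with
$\rho(\pi(\tau_T))=\eps/2$. For $n=\lfloor T\rfloor$, the configurations
$\pi(\tau_{T-n}),\,\pi(\tau_{T-n+1}),\dots,\pi(\tau_T)$ form an $\eps$-chain,
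and the first one has $\rho<\delta$. Proposition~\ref{Ploc}.2 gives
$\rho(\pi(\tau_T))\le K_0\,\delta^\alpha<\eps/2$, a contradiction.

2. By item~1 and Proposition~\ref{Ploc}.3, we have $\pi\circ\sigma_g^n\to c$ on
$U$. For each $z\in Z\setminus\{z_0,z_1,z_\infty\}$, the functions
\[ \tau\longmapsto\pi(\sigma_g^n(\tau))(z) \]
are holomorphic on $\T$ and omit $0,\,1,\,\infty$. So they form a normal
family. Every limit function equals $c(z)$ on $U$, hence on the connected
manifold $\T$ by the Identity Theorem. Therefore the whole sequence converges
to $c(z)$ locally uniformly. \mybox

The last step is the classical argument for the Vitali Convergence Theorem.

\medskip\noindent\textbf{Proof of Theorem~\ref{Tmain}.2:}
Propositions~\ref{Phom} and~\ref{Pglob}.2 give $x_n\to c$, uniformly for
$\tau_0$ in a compact set. Then $f_n=f_{x_n}\to f_c=f$ uniformly on $\sph$.
\mybox

\subsection{The pinched curves} \label{35}
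Return to the setting of Definition~\ref{Dess}, with any orbifold type. To see
that only $\Gamma$ is pinched, we shall check that the clusters keep a bounded
shape while they shrink.

\medskip\noindent\textbf{Proof of Theorem~\ref{Tmain}.1:} The distance between
two orbits of $\sigma_g$ does not increase. By Proposition~\ref{Pfacts}.3,
changing $\tau_0$ within a compact set changes all lengths $l(\gamma,\tau_n)$
by bounded factors. So it suffices to consider a single orbit. Take
$\tau_0=[\psi]$ from Proposition~\ref{Pstart} and the path $\tau_t$ from
Proposition~\ref{Pglob}.1. Then $(x_n)$ is an $\eps$-chain, and
$\sum r(x_n)<\infty$ by Proposition~\ref{Ploc}.1.

\textit{The curves of $\Gamma$ get short.} Let $S$ be the circle of radius
$\eps$ around the point $a=\Psi_0(D_j)$. The curve $\Psi_0^{-1}(S)$ is
homotopic to $\partial D_j$, and $\psi$ is $\eps/2$-close to $\Psi_0$. For all
$t\ge0$, the points of $\pi(\tau_t)$ have distance greater than $\eps/2$ from
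$S$. So $S$ represents $\partial D_j$ at time $0$, and by continuity at all
times. The annulus $\{w \mid r_a(x_n)<\dist(w,\,u_n(a))<\eps/2\}$ separates $S$
from the cluster at $a$, and its modulus tends to $\infty$. Thus
$l(\partial D_j,\tau_n)\to0$.

\textit{The clusters have bounded shape.} For $|Z_a|\ge2$, let $\nu_a(n)$ be
the ratio of the largest to the smallest distance between distinct points of
$x_n(Z_a)$. Since the disks $D_j$ are mapped to each other, $|Z_{f(a)}|\ge2$ as
well. If $a\neq0,\,\infty$, the function $\Lambda(x_n,\cdot,\cdot)$ from
(\ref{eqquot}) varies by a factor of at most $1+Kr(x_{n+1})$ on the cluster
$x_{n+1}(Z_a)$. Hence
\begin{equation}\label{eqshape}
 \nu_a(n+1)\le\big(1+Kr(x_{n+1})\big)\,\nu_{f(a)}(n) \ .
\end{equation}
If $a=0$, write $Y=x_{n+1}(Z_0)$, $R=\max_{y\in Y}|y|$, and
$\nu=\nu_{f(0)}(n)$. Since $0\in Y$, the set of $d$-th powers of $Y$ has
diameter at least $R^d$. It is mapped into $x_n(Z_{f(0)})$ by the uniformly
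bi-Lipschitz map $m_{x_n}$. So for $y,\,w\in Y$ with $y^d\neq w^d$ we have
\[ \frac{R^d}{K\nu}\le|y^d-w^d|\le d\,R^{d-1}\,|y-w| \ , \]
and $|y-w|\ge R/(K\nu)$ with a new constant. Taking $w=0$ shows
$|y|\ge R/(K\nu)$ for all $y\neq0$ in $Y$. This covers the remaining pairs
$w=\zeta y$ with $\zeta^d=1\neq\zeta$, because $|y-w|=|1-\zeta|\,|y|$. The case
of $a=\infty$ is symmetric, so
\begin{equation}\label{eqshapec}
 \nu_a(n+1)\le K\,\nu_{f(a)}(n) \qquad\mbox{for}\quad a=0,\,\infty \ .
\end{equation}
By (H2), the orbit of a point $a$ with $|Z_a|\ge2$ meets each critical point at
most once. So in estimating $\nu_a(n)$ by a value at time $0$, we use
(\ref{eqshapec}) at most twice and (\ref{eqshape}) otherwise. Since
$\sum r(x_n)<\infty$, the sequence $\nu_a(n)$ is bounded.

\textit{No other curve gets short.} Let $\gamma\notin\Gamma$ be essential. If
its geodesic crosses that of a curve in $\Gamma$, the upper bound on the length
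of the latter gives a lower bound for $l(\gamma,\tau_n)$. Otherwise we may
assume that $\gamma$ is disjoint from $\Gamma$. As it is not homotopic to any
$\partial D_j$, there are four marked points, two on each side of $\gamma$, of
the following kind:
\begin{itemize}
\item If $\gamma$ is outside of all $D_j$, they belong to four different sets
$Z_a$.
\item If $\gamma\subset D_j$, exactly three of them belong to $Z_a=Z\cap D_j$.
\end{itemize}
Denote their positions at time $n$ by $w_1,\dots,w_4$. The three products
$\dist(w_1,w_2)\dist(w_3,w_4)$, $\dist(w_1,w_3)\dist(w_2,w_4)$, and
$\dist(w_1,w_4)\dist(w_2,w_3)$ are comparable to $1$ in the first case, and to
$r_a(x_n)$ in the second case. So the cross-ratio stays in a compact subset of
$\sph\setminus\{0,1,\infty\}$. Forgetting all other marked points,
Proposition~\ref{Pfacts}.3 gives a lower bound for $l(\gamma,\tau_n)$. There
are only finitely many quadruples, so the bound is independent of $\gamma$.
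\mybox

\section{Convergence of mating} \label{4}
Let $P$ and $Q$ be postcritically finite polynomials of the form $z^2+p$ and
$z^2+q$. Add a circle at infinity to each dynamic plane and glue the two
circles, matching each angle with its negative. The resulting map $g$ of the
sphere is the \textbf{formal mating}. Each external ray of $P$ continues across
the equator as a ray of $Q$. Two points are \textbf{ray-equivalent} if they are
equal or joined by a finite chain of such rays, including their landing points.
Collapsing the classes with several critical or postcritical points gives the
essential mating. The following classical result is found in \cite{tan, shi};
see also \cite{cpt}.

\begin{thm}[Rees--Shishikura--Tan]\label{Trst}
Suppose that $p$ and $q$ are not in conjugate limbs of the Mandelbrot set, and
that the essential mating is not of type \2. Then the essential mating is
combinatorially equivalent to a quadratic rational map $f$, the
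\textbf{geometric mating}. There is a uniform limit of homeomorphisms $\Psi$
with $\Psi\circ g=f\circ\Psi$. Its fibers are the ray-equivalence classes, and
it sends the two critical points of $g$ to the two critical points of $f$.
\end{thm}

This provides (H1) with a constant homotopy, for any marked set. So both
convergence statements of Theorem~4.3 in \cite{jung}, for postcritical points
and for all other points with a finite orbit, are obtained together. Let $z_1$
be any point with a finite orbit that is not ray-equivalent to a critical
point. The proof below shows that the fixed point on the equator is a possible
choice. Conjugate $f$ such that $\Psi$ is normalized.

\begin{thm}[Convergence for the formal mating, Jung]\label{Tmate}
Under the assumptions of Theorem~$\ref{Trst}$, take any normalized
homeomorphism $\psi_0$ and its normalized pullbacks with
$f_n\circ\psi_{n+1}=\psi_n\circ g$. Then:

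$1$. The rational maps $f_n$ converge to the geometric mating $f$.

$2$. We have $\psi_n(z)\to\Psi(z)$ for every periodic or preperiodic point $z$
of $g$. So two such points have the same limit if and only if they are
ray-equivalent.

The same holds for a path of normalized homeomorphisms with
$f_t\circ\psi_{t+1}=\psi_t\circ g$.
\end{thm}

\noindent\textbf{Proof:} Let $Z$ be the union of the orbits of
$z_0,\,z_1,\,z_\infty$, and $z$. The maps $\psi_n$ and $f_n$ do not depend on
the choice of $z$. Condition (H1) holds with $\Psi_t=\Psi$ and $c=\Psi|_Z$.

To check (H2), suppose that $\omega$ is a critical point of $g$ and that
$\Psi(\omega)$ has period $k$. The class of $\omega$ contains all
$g^{jk}(\omega)$, so it contains a periodic point of the filled Julia set. Only
periodic rays land at periodic points, and periodic rays have periodic landing
points \cite[\S18]{mil}. So if the class contained a ray, following a chain of
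rays would show that $\omega$ is a periodic point of the Julia set. This is
impossible for a critical point. Hence the class is $\{\omega\}$ and $\omega$
is periodic. Its cycle lies in the interior of the filled Julia set, where all
classes are single points. This proves (H2).

Now Proposition~\ref{Pglob}.2 gives $\psi_n|_Z\to c$, and thus $f_n\to f_c=f$.
The convergence is uniform on the initial segment of a path. \mybox

\section{Conclusion} \label{5}
Convergence comes from two properties of the rational map $f$: its repelling
cycles shrink the clusters, and the attracting fixed point of $\sigma_f$
determines their positions. The topology of $g$ is needed to construct one
initial path, and normality takes care of all other starting points.

The assumption on the orbifold enters the estimates only in
Proposition~\ref{Ploc}.3. For type \2, the argument still shows that orbits
starting in $U$ stay close to $c$ and that their clusters shrink exponentially.
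According to \cite{jung}, convergence fails in general in that case.

\end{document}
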